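\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\EE}{{\mathbf E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Decoupling and duality]{Decoupling in a Banach space and its dual does not imply UMD}
\author{Claude}
\date{Autonomous unpublished manuscript}

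\begin{abstract}
Let $X$ be a Banach space. It has the decoupling property if
\[\E\|f\|^p\leq C_{p,X}\,\E\|g\|^p\]
for every $X$-valued martingale $f$ with decoupled tangent martingale $g$. UMD spaces and their duals have this property. The space $L^1$ has it as well, but its dual does not. We prove that a Banach lattice is UMD as soon as it and its dual have the decoupling property. Our main result is that this fails for general Banach spaces. We construct a twisted Hilbert space which is isomorphic to its dual and has the decoupling property, Garling's property UMD$^-$ and Pisier's property $(\alpha)$, but which is not UMD. It does not even satisfy the vector-valued Stein inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $(\F_n)_{n\geq0}$ be a filtration on a probability space $(\O,\mathcal A,\P)$. Two adapted $X$-valued sequences $(d_n)_{n\geq1}$ and $(e_n)_{n\geq1}$ are \emph{tangent} if, for each $n$, the conditional laws of $d_n$ and $e_n$ given $\F_{n-1}$ agree. Suppose in addition that, given some $\sigma$-field $\mathcal G$, the $e_n$ are independent and have these same conditional laws. Then $(e_n)_{n\geq1}$ is the \emph{decoupled tangent sequence} of $(d_n)_{n\geq1}$. These notions are due to Kwapie\'n and Woyczy\'nski; see \cite{KwWo}.

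\begin{example}\label{ex:BM}
Let $W$ and $\widetilde W$ be independent Brownian motions, let $0\leq t_0<t_1<\ldots$, and let $v_n$ be an $X$-valued function of $(W_t)_{t\leq t_{n-1}}$. The decoupled tangent sequence of $(W_{t_n}-W_{t_{n-1}})v_n$ is $(\widetilde W_{t_n}-\widetilde W_{t_{n-1}})v_n$.
\end{example}

The space $X$ is a \emph{UMD space} if martingale difference sequences in $L^p(\O;X)$ are unconditional for some, and then for all, $p\in(1,\infty)$ (see \cite{HNVW}). There are two standard ways to write this as a pair of one-sided estimates. Garling \cite{Ga90} considered
\begin{equation}\label{eq:garling}
C^{-1}\Big\|\sum_{n=1}^N r_nd_n\Big\|_p\leq\Big\|\sum_{n=1}^N d_n\Big\|_p\leq C\Big\|\sum_{n=1}^N r_nd_n\Big\|_p,
\end{equation}
where $(r_n)_{n\geq1}$ is a Rademacher sequence independent of the martingale difference sequence $(d_n)_{n\geq1}$. The first estimate is called UMD$^+$ and the second UMD$^-$. McConnell \cite{McC} and, in unpublished notes, Hitczenko showed that UMD is also equivalent to
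\begin{equation}\label{eq:tangent}
C^{-1}\Big\|\sum_{n=1}^N e_n\Big\|_p\leq\Big\|\sum_{n=1}^N d_n\Big\|_p\leq C\Big\|\sum_{n=1}^N e_n\Big\|_p,
\end{equation}
where $(e_n)_{n\geq1}$ is the decoupled tangent sequence. The second estimate in \eqref{eq:tangent} is the \emph{decoupling property} of Cox and Veraar \cite{CV07}. It is the half that one needs to construct stochastic integrals. If it holds for one $p\in[1,\infty)$, then it holds for all of them \cite{CV11}, and it implies finite cotype \cite{CV07}. The property UMD$^-$ is independent of $p\in(1,\infty)$ \cite{Ga90}.

Cox and Veraar proved that $L^1$ has the decoupling property, so this property is strictly weaker than UMD. After earlier work of Geiss \cite{Ge}, van Neerven \cite{vN2} recently constructed a superreflexive UMD$^-$ space which is not UMD. In both examples the failure of UMD can be detected by testing the same estimate in the dual: $L^\infty$ does not have the decoupling property, and the dual of van Neerven's space is not UMD$^-$.

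Garling showed that $X^*$ is UMD$^-$ whenever $X$ is UMD$^+$, and that $X$ is UMD$^-$ whenever $X^*$ is UMD$^+$. Hence $X$ is UMD if both $X$ and $X^*$ are UMD$^+$. In this paper we settle the corresponding question for the other half of \eqref{eq:garling} and \eqref{eq:tangent}:
\begin{center}
\emph{If $X$ and $X^*$ have the decoupling property, is $X$ a UMD space?}
\end{center}
In terms of stochastic integrals, the question is whether the upper It\^o estimate in $X$ and $X^*$ yields the two-sided It\^o isomorphism of \cite{Ga86,NVW}.

For Banach lattices the answer is yes (Theorem \ref{thm:lattice}). This complements the theorem of Kalton, Lorist and Weis \cite{KLW} that UMD$^+$ function spaces are UMD. In general the answer is no, even for spaces which are isomorphic to their dual (Theorem \ref{thm:main}). Our example $Z$ is a \emph{twisted Hilbert space}: it has a closed subspace such that both the subspace and the quotient are isomorphic to Hilbert spaces. Such spaces are superreflexive and have type $2-\e$ and cotype $2+\e$ for every $\e\in(0,1)$ \cite{ELP}. The space $Z$ is UMD$^-$ as well, and it fails the \emph{Stein inequality}
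\begin{equation}\label{eq:stein}
\Big\|\sum_{n} r_n\E(f_n|\F_n)\Big\|_2\leq C\Big\|\sum_n r_nf_n\Big\|_2,\qquad f_n\in L^2(\O;X).
\end{equation}
By an argument of Bourgain, \eqref{eq:stein} holds in every UMD$^+$ space (see \cite[Theorem 4.2.23]{HNVW}). Thus Garling's duality has no converse, even among superreflexive spaces. The examples of \cite{vN2} do satisfy \eqref{eq:stein}; we compare the results in Remark \ref{rem:three}.

The first twisted Hilbert space without the UMD property is due to Kalton \cite{Ka}. As in his paper and in that of Kalton and Peck \cite{KP}, our norms have the form $\|x-\Gamma y\|+\|y\|$, and the self-duality comes from a symplectic form. Here $\Gamma$ applies to each coordinate of $y$ an \emph{operator}, which depends only on how the mass of $y$ is distributed over a tree. Along a martingale this operator is not yet known when the coordinate receives its mass. This makes \eqref{eq:stein} fail. It also makes the decoupled martingale large, and the point of the construction is that this gain pays for all correction terms in It\^o's formula, for every martingale.

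We fix some notation. The norm of $L^p(\O;X)$ is written $\|\cdot\|_p$. From now on $(\F_t)_{t\geq 0}$ is the augmented filtration of a real Brownian motion $W$, $\E_t=\E(\,\cdot\,|\F_t)$, and $\widetilde W$ is an independent copy of $W$. We use continuous versions of all $(\F_t)$-martingales. For Hilbert space valued $a,b$ we regard $\Cov_t(a,b)=\E_t((a-\E_ta)\otimes b)$ as an operator, with the operator norm, and put $\Cov_t(a)=\Cov_t(a,a)$.

Let $U\geq0$ be continuous, adapted and increasing on $[0,T]$, and let $\tau$ range over all stopping times in $[0,T]$. For nonnegative measurable processes $w,w'$, a change of time by the inverse of $U$ gives
\begin{equation}\label{eq:opt}
\E_\tau w_\tau\leq\E_\tau w'_\tau\ \text{ for all }\tau\quad\Longrightarrow\quad\E\int_0^Tw\,dU\leq\E\int_0^Tw'\,dU.
\end{equation}
Together with Fubini's theorem this yields
\begin{equation}\label{eq:carleson}
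\E_\tau\int_\tau^Tw\,dt\leq c\ \text{ for all }\tau\quad\Longrightarrow\quad\E\int_0^TUw\,dt\leq c\,\E U_T.
\end{equation}
The same holds conditionally on an interval which starts at a stopping time.

\section{Results}

We say that $X$ satisfies the \emph{upper It\^o estimate} with constant $D$ if
\begin{equation}\label{eq:ito}
\Big\|\int_0^T\phi\,dW\Big\|_2\leq D\Big\|\int_0^T\phi\,d\widetilde W\Big\|_2
\end{equation}
for all $T<\infty$ and all bounded progressive processes $\phi$ with values in a finite dimensional subspace of $X$. By Example \ref{ex:BM} and approximation, the decoupling property implies \eqref{eq:ito}. The following converse allows us to work with continuous martingales. For earlier comparisons between classes of increments we refer to \cite{CG}.

\begin{proposition}\label{prop:red}
If $X$ has finite cotype and satisfies \eqref{eq:ito}, then $X$ has the decoupling property and is UMD$^-$.
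\end{proposition}

\begin{proof}
It is enough to consider $p=2$. By a theorem of Maurey and Pisier (see \cite[Proposition 9.14]{LeTa}) there are $q,C<\infty$ such that
\begin{equation}\label{eq:MP}
\Big\|\sum_n\xi_nx_n\Big\|_2\leq C\|\xi_1\|_q\Big\|\sum_nr_nx_n\Big\|_2
\end{equation}
for all i.i.d.\ symmetric real $\xi_n$ and all finite sequences $(x_n)$ in $X$.

\smallskip
\emph{Step 1. Paley--Walsh martingales.}
Let $\tau_0=0$ and let $\tau_n$ be the first $t>\tau_{n-1}$ with $|W_t-W_{\tau_{n-1}}|=1$. Then $\e_n=W_{\tau_n}-W_{\tau_{n-1}}$ is a Rademacher sequence. The times $\tau_n-\tau_{n-1}$ are i.i.d., have all moments, and are independent of $(\e_n)$. Let $v_n=v_n(\e_1,\ldots,\e_{n-1})\in X$ for $n\leq N$. Apply \eqref{eq:ito} to $\phi=\sum_nv_n\one_{(\tau_{n-1},\tau_n]}$, let $T\to\infty$, and use \eqref{eq:MP} conditionally on $(\e_n)$. This gives
\begin{equation}\label{eq:PW}
\Big\|\sum_n\e_nv_n\Big\|_2\leq D_1\Big\|\sum_nr_nv_n\Big\|_2 .
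\end{equation}

\emph{Step 2. Changing a choice.}
Let $u_n^{+},u_n^{-}$ be $X$-valued functions of $\e_1,\ldots,\e_{n-1}$. We claim that for some integer $L$ depending only on $X$,
\begin{equation}\label{eq:swap}
\Big\|\sum_nr_nu_n^{\e_n}\Big\|_2\leq2^L\Big\|\sum_nr_nu_n^{-\e_n}\Big\|_2 .
\end{equation}
Take independent signs, ordered as $\hat\e_1,\rho_{1,1},\ldots,\rho_{1,L},\hat\e_2,\rho_{2,1},\ldots$, and let $B_n=\{\rho_{n,1}=\ldots=\rho_{n,L}=1\}$. Realize $\e_n$ as $\hat\e_n$ on $B_n$ and as $-\hat\e_n$ off $B_n$. Then $(\e_n)$ is a Rademacher sequence independent of $(\rho_{n,l})$, and $w_n=u_n^{\hat\e_n}$ depends only on the signs which precede $\rho_{n,1}$. Put $a=\|\sum_nr_n\one_{B_n}u_n^{\e_n}\|_2$ and $b=\|\sum_nr_nu_n^{-\e_n}\|_2$. The contraction principle, \eqref{eq:PW}, \eqref{eq:MP} and Khintchine's inequality give
\[
La\leq\Big\|\sum_n\sum_{l=1}^L\rho_{n,l}\,r_nw_n\Big\|_2\leq D_2\sqrt L\,\Big\|\sum_nr_nw_n\Big\|_2\leq D_2\sqrt L\,(a+b).
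\]
For $L\geq4D_2^2$ we get $a\leq b$. Averaging over $(\rho_{n,l})$ shows that the left-hand side of \eqref{eq:swap} is at most $2^La$, and the claim follows. Interchanging $u^+$ and $u^-$ gives the reverse estimate.

\smallskip
\emph{Step 3. General martingales.}
By \cite{MS} we may take $d_n=g_n(x_1,\ldots,x_n)$ and $e_n=g_n(x_1,\ldots,x_{n-1},y_n)$, where all $x_n,y_n$ are independent and uniform on $[0,1]$, and $g_n$ has mean zero in its last variable. Realize $(x_n,y_n)$ as $(a_n^{\e_n},a_n^{-\e_n})$, with the $a_n^\pm$ independent, uniform and independent of $(\e_n)$. For fixed $(a_n^\pm)$ we then have $d_n=u_n^{\e_n}$, $e_n=u_n^{-\e_n}$ and $d_n-e_n=\e_n(u_n^+-u_n^-)$, with $u_n^\pm$ as in Step 2. By Jensen's inequality and Steps 1 and 2,
\[
\Big\|\sum_nd_n\Big\|_2\leq\Big\|\sum_n(d_n-e_n)\Big\|_2\leq D_1(1+2^L)\min\Big\{\Big\|\sum_nr_nd_n\Big\|_2,\Big\|\sum_nr_ne_n\Big\|_2\Big\}.
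\]
Finally $\|\sum_nr_ne_n\|_2\leq2\|\sum_ne_n\|_2$, because the $e_n$ are independent and centered given $(x_n)$.
\end{proof}

We first answer the question of the introduction for lattices.

\begin{theorem}\label{thm:lattice}
A Banach lattice $X$ is UMD if and only if $X$ and $X^*$ have the decoupling property.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:tangent}, since UMD passes to duals. Conversely, suppose that $X$ and $X^*$ have the decoupling property. Both have finite cotype, so they are reflexive and $p$-convex for some $p\in(1,2]$ \cite[Section 1.f]{LT}. Each separable subspace lies in a projection band with a weak unit. We may therefore assume that $X$ is a function space over a probability space $\Sigma$ and that $X^*$ is its K\"othe dual \cite[Theorem 1.b.14]{LT}. Take $T=1$, equip $\O$ with $\F_1$, and write $[\phi]=(\int_0^1|\phi|^2\,dt)^{1/2}$. By the Khintchine--Maurey inequality, \eqref{eq:ito} gives $\|\int\phi\,dW\|_2\leq C\|[\phi]\|_2$ in $X$ and in $X^*$.

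\smallskip
\emph{Step 1. Majorants.}
Let $f\in L^2(\O;X)$ be nonzero. By the Hahn--Banach theorem, the functional $\psi\mapsto\E\lb f,\int\psi\,dW\rb$ on $X^*$-valued integrands is represented by some $k\in L^2(\O;X(L^2(0,1)))$ of norm at most $C\|f\|_2$. Put $Rf=[k]$. For each bounded scalar progressive $\phi$ and almost all $s\in\Sigma$,
\[
\Big|\E\Big(f(s)\int_0^1\phi\,dW\Big)\Big|\leq\E\big(Rf(s)\,[\phi]\big).
\]
By $p$-convexity, $f(s)$ and $Rf(s)$ are in $L^p(\O)$ for almost all $s$. Both sides are then continuous under bounded convergence in measure of $\phi$, so the exceptional set can be chosen independently of $\phi$. Now use Rubio de Francia's iteration. Choose a strictly positive $e\in X$ with $\|e\|\leq\|f\|_2$ and put $F=\sum_{j\geq0}(2C)^{-j}R^j(|f|+e)$. Then $F\geq|f|+e$ and $\|F\|_2\leq4\|f\|_2$. For almost all $s$, which we omit from the notation,
\begin{equation}\label{eq:weight}
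\Big|\E\Big(F\int_0^1\phi\,dW\Big)\Big|\leq2C\,\E(F[\phi]).
\end{equation}

\emph{Step 2. The majorants are Muckenhoupt weights.}
Write $F_t=\E_tF$ and $dF_t=F_t\theta_t\,dW_t$, and let $d\mathbb Q=(F/F_0)\,d\P$. For a stopping time $\tau$ and $B\in\F_\tau$ take $\phi=\one_B\one_{(\tau,1]}\one_{\{|\theta|\leq n\}}\theta$. The left-hand side of \eqref{eq:weight} equals $\E(F[\phi]^2)$. Applying the Cauchy--Schwarz inequality and letting $n\to\infty$, we obtain $\E_{\mathbb Q}(\int_\tau^1\theta^2\,dt\,|\F_\tau)\leq4C^2$. By Girsanov's theorem, $F_0/F_t$ is thus the stochastic exponential of a continuous $\mathbb Q$-martingale of BMO norm at most $2C$. The reverse H\"older inequality for such exponentials \cite[Theorem 3.1]{Kaz} provides $b,c>0$, depending only on $C$, with
\begin{equation}\label{eq:Ap}
\E_t(F_t/F)^b=\E_{\mathbb Q}\big((F_t/F)^{1+b}\,\big|\,\F_t\big)\leq c.
\end{equation}

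\emph{Step 3. The maximal inequality.}
In the same way $g\in L^2(\O;X^*)$ has a majorant $G$ which satisfies \eqref{eq:Ap} and $\|G\|_2\leq4\|g\|_2$. Let $r=1+1/b$. We use \eqref{eq:Ap} for $F$ with Jensen's inequality, and then H\"older's inequality with \eqref{eq:Ap} for $G$:
\[
F_t\leq c^{1/b}\big(\E_tF^{1/(2r)}\big)^{2r}\leq c^{3/b}\big(\E_t(F^{1/2}G)/G_t\big)^2 .
\]
Doob's inequality for the measure $G\,d\P$ gives $\E(G\sup_tF_t)\leq4c^{3/b}\E(FG)$. Integrating over $\Sigma$ and varying $g$, we find that $\|\max_n|\E_{t_n}f|\|_2\leq64c^{3/b}\|f\|_2$ for every finite set of times. In particular the dyadic lattice maximal operator is bounded on $L^2(0,1;X)$, and by symmetry on $L^2(0,1;X^*)$. By the theorem of Bourgain \cite{Bo} and Rubio de Francia \cite{RdF}, these two bounds imply UMD.
\end{proof}

We now turn to the counterexample. Fix integers $m,K\geq1$. Below, $o(1)$ denotes a quantity whose absolute value has a bound that depends only on $m$ and $K$, and tends to $0$ as $K\to\infty$ with $m$ fixed.

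Let $S$ be the set of words of length less than $2^K$ in the alphabet $\{-1,1\}$, including the empty word. For $0\leq k\leq K$, assign to each word its longest prefix of length divisible by $2^{K-k}$, and let $\calP_k$ be the partition of $S$ into the fibers of this map. Then $\calP_0=\{S\}$, $\calP_k$ refines $\calP_{k-1}$, and $\calP_K$ consists of singletons. Let $G_k(s)$ be the cell of $\calP_k$ which contains $s$. For a finite measure $\mu$ on $S$ define a unit vector $u^k_s(\mu)\in\ell^2(\calP_k)$ by
\[
u_s^k(\mu)(G)=\Big(\frac{\mu(G\cap G_{k-1}(s))}{\mu(G_{k-1}(s))}\Big)^{1/2},\qquad G\in\calP_k,\quad1\leq k\leq K.
\]
If the denominator vanishes, we use counting measure in place of $\mu$. Put
\[
h_s(\mu)=K^{-1/2}\big(u_s^1(\mu),\ldots,u_s^K(\mu)\big)\in\mathcal U:=\bigoplus_{k=1}^K\ell^2(\calP_k).
\]
This is a unit vector. We write $h_s^{\leq k}$ for its first $k$ components and $h_s^{>k}$ for the others. As $s$ ranges over a cell $G\in\calP_k$, the vector $h_s^{\leq k}(\mu)$ stays constant, while $h_s^{>k}(\mu)$ depends only on the restriction of $\mu$ to $G$.

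\begin{lemma}\label{lem:entropy}
If $G\in\calP_k$ and $\nu\ll\mu$, then
\[
\sum_{s\in G}\nu(s)\|h_s^{>k}(\nu)-h_s^{>k}(\mu)\|^2\leq\frac1K\sum_{s\in G}\nu(s)\log\frac{\nu(s)\mu(G)}{\mu(s)\nu(G)} .
\]
Terms with $\nu(s)=0$ are read as zero.
\end{lemma}

\begin{proof}
Probability vectors satisfy the classical inequality $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\leq\sum_ip_i\log(p_i/q_i)$. For $l>k$, apply it in each cell of $\calP_{l-1}$ contained in $G$. This gives
\[
\sum_{s\in G}\nu(s)\|u_s^l(\nu)-u_s^l(\mu)\|^2\leq\sum_{s\in G}\nu(s)\Big(\log\frac{\nu(G_l(s))}{\mu(G_l(s))}-\log\frac{\nu(G_{l-1}(s))}{\mu(G_{l-1}(s))}\Big),
\]
and the sum over $l$ telescopes.
\end{proof}

Suppose that $\mu$ is built up in an adapted way. When $s$ receives its mass, the conditional covariance of $h_s(\mu)$ may well have trace of order one. The next lemma says that its norm is nevertheless small, and remains so. The reason is that the fine components of $h_s(\mu)$ are revealed before the coarse ones start to move.

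\begin{lemma}\label{lem:cov}
For $s\in S$ let $(\mu_t(s))_{t\in[0,T]}$ be continuous, adapted and increasing, with $\mu_0=0$ and $\E\mu_T(S)=1$. Put $\eta_t(s)=\sup_{t\leq u\leq T}\|\Cov_u(h_s(\mu_T))\|$. Then
\[
\sum_{s\in S}\E\int_0^T\eta_t(s)\,d\mu_t(s)\leq66K^{-1/6}.
\]
\end{lemma}

\begin{proof}
Fix $1\leq k<K$ and $G\in\calP_k$, and let $\delta=K^{-2/3}$. For $s\in G$ put $a=h_s^{\leq k}(\mu_T)$, which does not depend on $s$, and $b_s=h_s^{>k}(\mu_T)$. Write $a_t=\E_ta$. For $i\in\mathbb Z$ let
\[
\tau_i=\inf\{t:\mu_t(G)\geq(1+\delta)^i\}\wedge T,\qquad\nu_i=\mu_{\tau_{i+1}}-\mu_{\tau_i}.
\]
Then $\sum_i\nu_i=\mu_T$ on $G$ and $\nu_i(G)\leq\delta\mu_{\tau_i}(G)\leq\delta(1+\delta)^i$. Moreover $\nu_i(G)=0$ if $(1+\delta)^i>\mu_T(G)$. The vector $b_{s,i}=h_s^{>k}(\nu_i)$ is $\F_{\tau_{i+1}}$-measurable. By Lemma \ref{lem:entropy}, $\nu_i\leq\mu_T$ and $\log x\leq\sqrt x$,
\begin{equation}\label{eq:fine}
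\sum_i\sum_{s\in G}\nu_i(s)\|b_s-b_{s,i}\|^2\leq\frac1K\sum_i\big(\nu_i(G)\mu_T(G)\big)^{1/2}\leq\frac{4\mu_T(G)}{K\sqrt\delta}=4\delta\mu_T(G).
\end{equation}
Let $O_i=\sup_{\tau_i\leq u\leq\tau_{i+1}}\|a_u-a_{\tau_i}\|$, and let $\lb a\rb$ be the scalar quadratic variation of $(a_t)$. Since $\|a\|\leq1$, Doob's inequality and \eqref{eq:carleson} give
\begin{equation}\label{eq:coarse}
\E\sum_i\nu_i(G)O_i^2\leq\delta\,\E\sum_i\mu_{\tau_i}(G)O_i^2\leq4\delta\,\E\int_0^T\mu_t(G)\,d\lb a\rb_t\leq4\delta\,\E\mu_T(G).
\end{equation}
On the set $\{u\geq\tau_i\}$ we have
\[
\Cov_u(a,b_s)=\E_u\big((a-a_u)\otimes(b_s-b_{s,i})\big)+\E_u\big((a_{u\vee\tau_{i+1}}-a_u)\otimes b_{s,i}\big),
\]
and so $\|\Cov_u(a,b_s)\|\leq\E_u(2\|b_s-b_{s,i}\|+2O_i)$. Put $\chi^k_t(s)=\sup_{u\geq t}\|\Cov_u(a,b_s)\|$. By Doob's conditional inequality and \eqref{eq:opt},
\[
\E\int_{\tau_i}^{\tau_{i+1}}\chi_t^k(s)^2\,d\mu_t(s)\leq32\,\E\big[\nu_i(s)\big(\|b_s-b_{s,i}\|^2+O_i^2\big)\big].
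\]
By \eqref{eq:fine} and \eqref{eq:coarse}, the sum over all $i$, $s$ and $G$ is at most $256\delta$. Hence
\[
\sum_{s\in S}\E\int_0^T\chi_t^k(s)\,d\mu_t(s)\leq16K^{-1/3}.
\]

Now cut $\{1,\ldots,K\}$ into $L=\lceil K^{1/6}\rceil$ intervals of at most $2K/L$ elements, and write $\Cov_u(h_s(\mu_T))$ as a block matrix accordingly. Each diagonal block is positive and has trace at most $2/L$. The part of a block row to the right of the diagonal is a compression of $\Cov_u(h_s^{\leq k}(\mu_T),h_s^{>k}(\mu_T))$, where $k$ is the last index of the interval. Therefore $\eta_t(s)\leq2/L+2\sum_k\chi_t^k(s)$, with a sum of fewer than $L$ terms. The required integral is at most $2/L+32LK^{-1/3}\leq66K^{-1/6}$.
\end{proof}

Next we attach a self-adjoint operator to each unit vector $a\in\mathcal U$. For $1\leq j\leq m$ let $\alpha_j=2^{1-j}$. In the expansion $1-(1-t)^{\alpha_j}=\sum_{n\geq1}\gamma_{j,n}t^n$ the coefficients are nonnegative and have sum one. Define the unit vectors
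\[
\Phi_j(a)=\big(\sqrt{\gamma_{j,n}}\,a^{\otimes n}\big)_{n\geq1}\in\mathfrak F:=\bigoplus_{n\geq1}\mathcal U^{\otimes n},
\]
where sums and tensor products are Hilbertian. This is a form of Schoenberg's snowflake embedding \cite{Sch}. We have $\Phi_1(a)=a$ and
\begin{equation}\label{eq:snow}
1-\lb\Phi_j(a),\Phi_j(b)\rb=(1-\lb a,b\rb)^{\alpha_j}.
\end{equation}
Let $H_0=\R$, $H_j=H_{j-1}\otimes\mathfrak F$ and $H=H_0\oplus\ldots\oplus H_m$. The component of $y\in H$ in $H_j$ is written $y^j$. For $b\in\mathfrak F$ let $c_j(b)$ be the creation operator $y\mapsto y^{j-1}\otimes b\in H_j$, which has norm $\|b\|$. Put
\[
A(a)=\sum_{j=1}^m\lambda_j\big(c_j(\Phi_j(a))+c_j(\Phi_j(a))^*\big),\qquad\lambda_j=2^{m-j}.
\]
The term $\lambda_1c_1$ will violate the Stein inequality. The adjoints are needed for self-duality. Each $c_j^*$ produces an error in It\^o's formula, which will be paid for by $c_{j+1}$. The last error is harmless because $\lambda_m=1$.

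Let $Y=\ell^2(S;H)$. For $y\in Y$ let $|y|^2$ be the measure $s\mapsto\|y(s)\|^2$, and define
\[
(A_\mu y)(s)=A(h_s(\mu))y(s),\qquad\Gamma y=A_{|y|^2}y.
\]
Each $A_\mu$ is linear and self-adjoint. The map $\Gamma$ is homogeneous, and $\|\Gamma y\|\leq2^{m+1}\|y\|$. For $z=(x,y)\in Y\times Y$ put
\[
Q(z)=\big(\|x-\Gamma y\|^2+\|y\|^2\big)^{1/2}.
\]

\begin{lemma}\label{lem:norm}
If $|y|^2\ll\mu$, then
\begin{equation}\label{eq:lin}
\|\Gamma y-A_\mu y\|^2\leq o(1)\Big(\sum_{\mu(s)>0}\frac{\|y(s)\|^4}{\mu(s)}+\mu(S)\Big).
\end{equation}
If $K$ is so large that this factor $o(1)$ is at most $1/12$, then $Y\times Y$ has a complete norm with $Q/2\leq\|\cdot\|\leq2Q$, and with this norm it is $4$-isomorphic to its dual.
\end{lemma}

\begin{proof}
Let $\nu=|y|^2$ and let $J$ be the expression in brackets. Then $\nu(S)\leq J$. By Lemma \ref{lem:entropy} with $k=0$ and $\log x\leq x$,
\[
\sum_s\nu(s)\|h_s(\nu)-h_s(\mu)\|^2\leq\frac1K\Big(\sum_s\nu(s)\log\frac{\nu(s)}{\mu(s)}+\nu(S)\log\frac{\mu(S)}{\nu(S)}\Big)\leq\frac JK.
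\]
By \eqref{eq:snow}, for each $\kappa>0$ we have $\|A(a)-A(b)\|^2\leq\kappa+C_{m,\kappa}\|a-b\|^2$, with $C_{m,\kappa}$ independent of $K$. This proves \eqref{eq:lin}.

For unit vectors $y,y'$, apply \eqref{eq:lin} to both with $\mu=|y|^2+|y'|^2$, so that $J\leq3$. Since $A_\mu$ is self-adjoint and $\Gamma$ is homogeneous, we obtain
\[
|\lb\Gamma y,y'\rb-\lb y,\Gamma y'\rb|\leq\|y\|\,\|y'\|,\qquad y,y'\in Y.
\]
The bilinear form $\omega(z,z')=\lb x,y'\rb-\lb y,x'\rb$ can be written as
\[
\omega(z,z')=\lb x-\Gamma y,y'\rb-\lb y,x'-\Gamma y'\rb+\lb\Gamma y,y'\rb-\lb y,\Gamma y'\rb .
\]
Hence $|\omega(z,z')|\leq2Q(z)Q(z')$. The choice $y'=x-\Gamma y$, $x'=\Gamma y'-y$ gives $Q(z')=Q(z)$ and $\omega(z,z')\geq Q(z)^2/2$. So $\|z\|=\sup_{Q(z')\leq1}|\omega(z,z')|$ is a norm between $Q/2$ and $2Q$. It is equivalent to the Hilbert norm of $Y\times Y$, with constants depending on $m$. It is therefore complete, and every bounded functional has the form $\omega(z,\cdot)$. The norm of this functional lies between $\|z\|/2$ and $2\|z\|$.
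\end{proof}

The main work is in the following estimate, in which the constant does not depend on $m$.

\begin{theorem}\label{thm:ito}
There is an absolute constant $D$ such that, for every $m$ and all sufficiently large $K$, the space of Lemma \ref{lem:norm} satisfies \eqref{eq:ito} with constant $D$.
\end{theorem}

\begin{proof}
Write $\phi=(\xi,\zeta)$, $(x_t,y_t)=\int_0^t\phi\,dW$ and $(\tilde x,\tilde y)=\int_0^T\phi\,d\widetilde W$. Integrals without limits are over $[0,T]$, and $C$ denotes absolute constants.

\smallskip
\emph{Step 1. Linearization.}
Define
\[
\mu_t(s)=\int_0^t\|\zeta_u(s)\|^2\,du+\sup_{u\leq t}\|y_u(s)\|^2,\qquad\mu=\mu_T.
\]
If $\zeta=0$, the estimate follows from the It\^o isometry. Otherwise we normalize so that $\E\mu(S)=1$. By Doob's inequality, $\frac15\leq\E\|\tilde y\|^2=\E\|y_T\|^2\leq1$. We have $\|y_T(s)\|^2\leq\mu(s)$. Given $W$, the vector $\tilde y(s)$ is Gaussian with fourth moment at most $3\mu(s)^2$. So \eqref{eq:lin} gives
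\[
\E\|\Gamma y_T-A_\mu y_T\|^2+\E\|\Gamma\tilde y-A_\mu\tilde y\|^2=o(1).
\]
Since $\mu$ is independent of $\widetilde W$,
\[
R:=\E\int\|\xi_t-A_\mu\zeta_t\|^2\,dt=\E\|\tilde x-A_\mu\tilde y\|^2\leq2\,\E Q(\tilde x,\tilde y)^2+o(1).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\|x_T-A_\mu y_T\|^2\leq C(R+1)+o(1).
\end{equation}
Indeed, this gives $\E Q(x_T,y_T)^2\leq C\,\E Q(\tilde x,\tilde y)^2+C+o(1)$, and for large $K$ the last two terms are absorbed because $\E Q(\tilde x,\tilde y)^2\geq\frac15$.

From now on we work in a single coordinate $s$, which we omit, and we write $\EE=\sum_{s\in S}\E$. Thus $\xi,\zeta,x,y$ take values in $H$, and
\[
\|\zeta_t\|^2\,dt\leq d\mu_t,\qquad\|y_t\|^2\leq\mu_t,\qquad\EE\mu_T=1.
\]
Let $h=h_s(\mu)$, $A=A(h)$ and $A_t=\E_tA$. By martingale representation we may write
\[
M_t^j=\E_t\Phi_j(h),\qquad dM_t^j=\beta_t^j\,dW_t,\qquad C_t^j=\Cov_t(\Phi_j(h)),
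\]
\[
v_t^j=1-\|M_t^j\|^2=\E_t\int_t^T\|\beta^j_u\|^2\,du\leq1.
\]
Then $dA_t=B_t\,dW_t$ with $B_t=\sum_j\lambda_j(c_j(\beta_t^j)+c_j(\beta_t^j)^*)$. It\^o's product rule gives
\begin{equation}\label{eq:four}
\begin{aligned}
x_T-Ay_T={}&\int(\xi_t-A_t\zeta_t)\,dW_t-\int B_ty_t\,dW_t\\
&-\sum_{j=1}^m\lambda_j\int\zeta_t^{j-1}\otimes\beta_t^j\,dt-\sum_{j=1}^m\lambda_j\int c_j(\beta_t^j)^*\zeta_t^j\,dt.
\end{aligned}
\end{equation}
Call these four terms $I_1,\ldots,I_4$. Conditioning on $\F_t$ shows that
\begin{equation}\label{eq:R}
R=\EE\|I_1\|^2+\EE\int\|(A-A_t)\zeta_t\|^2\,dt.
\end{equation}
In particular $\EE\|I_1\|^2\leq R$. The last term in \eqref{eq:R} will control $I_2$ and $I_4$.

\smallskip
\emph{Step 2. Conditional variances.}
Let $\eta_t\leq1$ be as in Lemma \ref{lem:cov} and put $\rho_t=4\eta_t^{\alpha_m/2}$. By that lemma and Jensen's inequality,
\begin{equation}\label{eq:rho}
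\EE\int\big(\rho_t+\rho_t^{2/3}\big)\,d\mu_t=o(1).
\end{equation}
We claim that
\begin{equation}\label{eq:var}
\sup_{u\geq t}\|C_u^j\|\leq\rho_t\quad(j\leq m),\qquad\quad(v_t^j)^{1/2}\leq v_t^{j+1}+\rho_t\quad(j<m).
\end{equation}
The inner product of two independent copies of a random unit vector with mean $M$ and covariance $C_0$ has mean $\|M\|^2$ and variance $\|C_0\|_{HS}^2+2\lb C_0M,M\rb$. This variance lies between $\|C_0\|^2$ and $3\|C_0\|$. For $u\geq t$, let $h',h''$ be independent samples from the conditional law of $h$ given $\F_u$. Put $d=1-\lb h',h''\rb$, and let $\E'$ be the expectation over the two samples. Then $\E'|d-v_u^1|^2\leq3\eta_t$, and so
\[
\E'\big|d^{\alpha_j}-(v_u^1)^{\alpha_j}\big|^2\leq\E'|d-v_u^1|^{2\alpha_j}\leq3\eta_t^{\alpha_j}.
\]
By \eqref{eq:snow}, $d^{\alpha_j}$ has mean $v_u^j$ and variance at least $\|C_u^j\|^2$. Hence both $\|C_u^j\|$ and $|v_u^j-(v_u^1)^{\alpha_j}|$ are at most $\sqrt3\,\eta_t^{\alpha_j/2}$. As $\alpha_{j+1}=\alpha_j/2$ and $3^{1/4}+3^{1/2}<4$, the claim follows.

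Define
\[
V=\sum_{j=1}^m\lambda_j^2\,\EE\int v_t^j\|\zeta_t^{j-1}\|^2\,dt,\qquad V'=\sum_{j=1}^m\lambda_j^2\,\EE\int(v_t^j)^{1/2}\|\zeta_t^j\|^2\,dt.
\]
With $b_j=\Phi_j(h)-M_t^j$ we have $(A-A_t)\zeta_t=\sum_j\lambda_jc_j(b_j)\zeta_t+\sum_j\lambda_jc_j(b_j)^*\zeta_t$. Within each sum the terms are orthogonal. Moreover
\[
\E_t\|c_j(b_j)\zeta_t\|^2=v_t^j\|\zeta_t^{j-1}\|^2,\qquad\E_t\|c_j(b_j)^*\zeta_t\|^2\leq\|C_t^j\|\,\|\zeta_t^j\|^2 .
\]
For the second bound, write $\zeta_t^j=\sum_ie_i\otimes f_i$ with $(e_i)$ orthonormal, so that the left-hand side is $\sum_i\lb C_t^jf_i,f_i\rb$. Now \eqref{eq:R}, \eqref{eq:rho} and \eqref{eq:var}, together with $\lambda_j=2\lambda_{j+1}$ and $\lambda_m=1$, give
\begin{equation}\label{eq:V}
V\leq2R+o(1),\qquad V'\leq4V+1+o(1).
\end{equation}

In the remaining steps $j$ is fixed, and we drop it from $M$, $\beta$, $C_t$ and $v$. Note that
\begin{equation}\label{eq:dv}
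dv_t=-2\lb M_t,\beta_t\rb\,dW_t-\|\beta_t\|^2\,dt,\qquad v_T=0.
\end{equation}

\emph{Step 3. The term $I_2$.}
We first show that the martingale part of $v$ is negligible:
\begin{equation}\label{eq:radial}
\EE\int\mu_t\lb M_t,\beta_t\rb^2\,dt=o(1).
\end{equation}
Let $\tau$ be a stopping time and $0<\delta<1$. Put $\sigma_0=\tau$, let $\sigma_{i+1}$ be the first $u\geq\sigma_i$ with $\|M_u-M_{\sigma_i}\|=\delta$, or $T$ if there is none, and let $\Delta_i=M_{\sigma_{i+1}}-M_{\sigma_i}$. On $[\sigma_i,\sigma_{i+1}]$ we have $\lb M_u,\beta_u\rb^2\leq2\delta^2\|\beta_u\|^2+2\lb M_{\sigma_i},\beta_u\rb^2$, and
\[
\E_{\sigma_i}\int_{\sigma_i}^T\lb M_{\sigma_i},\beta_u\rb^2\,du=\lb C_{\sigma_i}M_{\sigma_i},M_{\sigma_i}\rb\leq\|C_{\sigma_i}\|.
\]
Here $C_T=0$, and $\|\Delta_i\|=\delta$ for all $i$ with $\sigma_i<T$, except possibly one. Hence $\sum_i\|C_{\sigma_i}\|\leq\rho_\tau+\delta^{-2}\sum_i\|C_{\sigma_i}\|\|\Delta_i\|^2$. By \eqref{eq:carleson} and \eqref{eq:var},
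\[
\E_\tau\sum_i\|C_{\sigma_i}\|\|\Delta_i\|^2\leq\E_\tau\int_\tau^T\sup_{\tau\leq r\leq u}\|C_r\|\;\|\beta_u\|^2\,du\leq\E_\tau\rho_\tau .
\]
Altogether $\E_\tau\int_\tau^T\lb M_u,\beta_u\rb^2\,du\leq2\delta^2+4\delta^{-2}\E_\tau\rho_\tau$. By Fubini's theorem, \eqref{eq:opt} and \eqref{eq:rho}, the left-hand side of \eqref{eq:radial} is at most $2\delta^2+\delta^{-2}o(1)$. Since $\delta$ was arbitrary, \eqref{eq:radial} follows.

For $0\leq i\leq m$ the process $v_t\|y_t^i\|^2$ vanishes at $0$ and at $T$. As $\sup_t\|y_t\|$ has all moments, It\^o's formula and \eqref{eq:dv} give
\[
\EE\int\|y_t^i\|^2\|\beta_t\|^2\,dt=\EE\int v_t\|\zeta_t^i\|^2\,dt-4\,\EE\int\lb y_t^i,\zeta_t^i\rb\lb M_t,\beta_t\rb\,dt.
\]
The last term is $o(1)$ by the Cauchy--Schwarz inequality and \eqref{eq:radial}. Since $\|B_ty_t\|^2\leq2\sum_j\lambda_j^2\|\beta_t^j\|^2(\|y_t^{j-1}\|^2+\|y_t^j\|^2)$ and $v\leq v^{1/2}$, we obtain
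\begin{equation}\label{eq:I2}
\EE\|I_2\|^2\leq2V+2V'+o(1).
\end{equation}

\emph{Step 4. The term $I_3$.}
Let $J_t=\int_0^t\zeta_u^{j-1}\otimes\beta_u\,du$ and $b=\Phi_j(h)-M_t$. Then $\E_t(J_T-J_t)=\E_t(y_T^{j-1}\otimes b)$. For any square integrable $H_{j-1}$-valued $f$,
\[
\|\E_t(f\otimes b)\|_{H_j}\leq\min\big\{\|C_t\|^{1/2}(\E_t\|f\|^2)^{1/2},\ 2\,\E_t\|f\|\big\}.
\]
The first bound follows by applying the Cauchy--Schwarz inequality to each coordinate of $f$. Put $w_t=(\E_t\|y_T\|^{3/2})^{2/3}$. Use the first bound on the set where $\|y_T\|\leq\|C_t\|^{-2/3}w_t$, and the second on its complement. This gives
\[
\|\E_t(J_T-J_t)\|\leq3\|C_t\|^{1/3}w_t,
\]
which also holds if $C_t=0$. Therefore
\[\begin{aligned}
\EE\|J_T\|^2&=2\,\EE\int\big\lb\zeta_t^{j-1}\otimes\beta_t,\E_t(J_T-J_t)\big\rb\,dt\\
&\leq6\Big(\EE\int\rho_t^{2/3}\,d\mu_t\Big)^{1/2}\Big(\EE\int w_t^2\|\beta_t\|^2\,dt\Big)^{1/2}.
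\end{aligned}\]
By \eqref{eq:carleson} and Doob's inequality in $L^{4/3}$, the last integral is at most $\EE\sup_tw_t^2\leq4^{4/3}$. So \eqref{eq:rho} yields
\begin{equation}\label{eq:I3}
\EE\|I_3\|^2=o(1).
\end{equation}

\emph{Step 5. The term $I_4$.}
Let $\kappa>0$. Apply It\^o's formula to the concave function $(v+\kappa)^{1/2}$. By \eqref{eq:dv}, for every stopping time $\tau$,
\[
\E_\tau\int_\tau^T(v_t+\kappa)^{-1/2}\|\beta_t\|^2\,dt\leq2\big((v_\tau+\kappa)^{1/2}-\kappa^{1/2}\big)\leq2.
\]
The increasing process $U_t=\int_0^t\|\beta_u\|\|\zeta_u^j\|\,du$ is square integrable, because $\zeta$ is bounded. By the Cauchy--Schwarz inequality and \eqref{eq:carleson},
\[
\EE U_T^2=2\,\EE\int U_t\|\beta_t\|\|\zeta_t^j\|\,dt\leq2\Big(\EE\int(v_t+\kappa)^{1/2}\|\zeta_t^j\|^2\,dt\Big)^{1/2}\big(2\,\EE U_T^2\big)^{1/2}.
\]
Letting $\kappa\downarrow0$ gives $\EE U_T^2\leq8\,\EE\int v_t^{1/2}\|\zeta_t^j\|^2\,dt$. The summands of $I_4$ are orthogonal, and the $j$-th one has norm at most $\lambda_jU_T$. Hence $\EE\|I_4\|^2\leq8V'$.

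Inserting this, \eqref{eq:R}, \eqref{eq:I2} and \eqref{eq:I3} into \eqref{eq:four}, and using \eqref{eq:V}, we obtain \eqref{eq:goal}.
\end{proof}

For each $m$ we fix $K$ as in Theorem \ref{thm:ito}, and we call the resulting space $Z_m$. Recall that a space has Pisier's \emph{property $(\alpha)$} if the $L^2$-norm of a double Rademacher sum $\sum_{i,j}r_ir'_jz_{ij}$ changes by at most a fixed factor when the $z_{ij}$ are multiplied by arbitrary signs. We can now state the main result.

\begin{theorem}\label{thm:main}
The space $Z=(\bigoplus_{m\geq1}Z_m)_{\ell^2}$ is a separable twisted Hilbert space with the following properties:
\begin{enumerate}
\item $Z$ is isomorphic to $Z^*$.
\item $Z$ and $Z^*$ have the decoupling property, UMD$^-$ and property $(\alpha)$.
\item The Stein inequality \eqref{eq:stein} fails in $Z$. In particular, neither $Z$ nor $Z^*$ is UMD$^+$, and neither is UMD.
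\end{enumerate}
\end{theorem}

Besides Theorem \ref{thm:ito} we need one computation along a random branch of the tree.

\begin{lemma}\label{lem:stein}
Any constant in \eqref{eq:stein} for $Z_m$ is at least $2^{m-5}$.
\end{lemma}

\begin{proof}
Let $N=2^K$. Let $(\e_n)$ be a Rademacher sequence, and in this proof let $\E_n$ be the conditional expectation given $\e_1,\ldots,\e_n$. For $0\leq n<N$ put $s_n=(\e_1,\ldots,\e_n)\in S$, and let $\mu$ be counting measure on $\{s_0,\ldots,s_{N-1}\}$. Let $y_n\in Y$ be equal to $1\in H_0$ at $s_n$ and zero elsewhere, and put $f_n=(A_\mu y_n,y_n)$.

The vector $y=\sum_nr_ny_n$ satisfies $|y|^2=\mu$, so $\Gamma y=A_\mu y$ and $Q(\sum_nr_nf_n)^2=N$. Since $\E_ny_n=y_n$ and $A(a)1=\lambda_1a$, we also have
\[
\E Q\Big(\sum_nr_n\E_nf_n\Big)^2\geq\frac{\lambda_1^2}{K}\sum_{k=1}^K\sum_{n=0}^{N-1}\E\big\|u^k_{s_n}(\mu)-\E_nu^k_{s_n}(\mu)\big\|^2 .
\]
Fix $k$ and let $l=2^{K-k}$. Half of the indices $n$ satisfy $2il\leq n<(2i+1)l$ for some integer $i$. For such $n$, the vector $u^k_{s_n}(\mu)$ has the value $2^{-1/2}$ at the two cells $G_k(s_n)$ and $G_k(s_{(2i+1)l})$. Given $\e_1,\ldots,\e_n$, the second cell is uniformly distributed over at least two possibilities, so the conditional variance is at least $1/4$. The right-hand side above is thus at least $\lambda_1^2N/8$. Since $Q/2\leq\|\cdot\|\leq2Q$, the constant is at least $\lambda_1/(4\sqrt8)\geq2^{m-5}$.
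\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $Q(x,0)=\|x\|$ and $\inf_xQ(x,y)=\|y\|$. So the subspaces $Y\times\{0\}$ of the $Z_m$ and the corresponding quotients are uniformly isomorphic to Hilbert spaces, and $Z$ is a twisted Hilbert space. In particular it has finite cotype \cite{ELP}. Assertions (1) and (3) follow from Lemmas \ref{lem:norm} and \ref{lem:stein}.

Squaring the estimate of Theorem \ref{thm:ito} and summing over $m$ gives \eqref{eq:ito} for $Z$. By Proposition \ref{prop:red}, $Z$ has the decoupling property and is UMD$^-$.

It remains to check $(\alpha)$ in $Z_m$ with a constant independent of $m$. Let $(x,y)=\sum_{i,j}\theta_{ij}r_ir'_j(x_{ij},y_{ij})$ with signs $\theta_{ij}$, and put $\mu=\sum_{i,j}|y_{ij}|^2$. Two applications of Khintchine's inequality give $\E\|y(s)\|^4\leq9\mu(s)^2$. By \eqref{eq:lin}, $\E\|\Gamma y-A_\mu y\|^2\leq\mu(S)=\E\|y\|^2$. Therefore $\E Q(x,y)^2$ is within a factor $3$ of
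\[
\E\|x-A_\mu y\|^2+\E\|y\|^2=\sum_{i,j}\big(\|x_{ij}-A_\mu y_{ij}\|^2+\|y_{ij}\|^2\big),
\]
which does not depend on the signs. By (1), all these properties pass to $Z^*$.
\end{proof}

\begin{remark}\label{rem:three}
\
\begin{enumerate}
\item[(i)] A Banach space $X$ is UMD if and only if the following three conditions hold: $X$ is UMD$^-$, $X^*$ is UMD$^-$, and $X$ satisfies \eqref{eq:stein}. Indeed, \eqref{eq:stein} implies $K$-convexity and passes to $X^*$ (see \cite{vN1}). So $\|\sum_nr_nd_n\|_2$ is at most a constant times
\[
\sum_n\E\lb d_n,g_n\rb=\E\Big\lb\sum_nd_n,\sum_n\big(\E(g_n|\F_n)-\E(g_n|\F_{n-1})\big)\Big\rb
\]
for some $g_n\in L^2(\O;X^*)$ with $\|\sum_nr_ng_n\|_2\leq1$. Applying UMD$^-$ and \eqref{eq:stein} in $X^*$ shows that $X$ is UMD$^+$. The example of \cite{vN2} and its dual show that neither of the first two conditions can be omitted. By Theorem \ref{thm:main}, the third cannot be omitted either.
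\item[(ii)] Both $Z$ and $Z^*$ satisfy \eqref{eq:ito}. The reverse estimate fails in both, since the two-sided estimate implies UMD \cite{Ga86}.
\item[(iii)] The complexification of $Z$ is an example over the complex scalars.
\end{enumerate}
\end{remark}

Every UMD space has the triangular contraction property, that is, the projection onto the terms $j\leq i$ of a double Rademacher sum is bounded. The space $Z$ has it too, because of property $(\alpha)$. This leaves the following question.

\begin{problem}
If $X$ and $X^*$ have the decoupling property, does $X$ have the triangular contraction property?
\end{problem}

\end{document}
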